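# Random polynomials on non-convex bodies: a first-moment proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levenberg and Wielonsky [LW] proved that random polynomials with exponents in the dilates of a non-convex body almost surely recover the associated extremal function. We deduce the pointwise, $L^1_{\rm loc}$ and expectation forms of their theorem from one inequality, obtained by summing two first-moment bounds. The proof also needs fewer hypotheses. An independent last section gives short proofs for their two comparisons of approximation rates, one of which needs a correction.

## 1. The theorem

### Setting

The following assumptions are those of [LW].

Let $\Sigma$ be the standard simplex in $[0,\infty)^d$. Let $C$ be the closure of a connected open set with $\epsilon\Sigma\subset C\subset\delta\Sigma$ for some $\delta>\epsilon>0$. The space
$$\operatorname{Poly}(nC)=\operatorname{span}\{z^J:J\in nC\cap\mathbb Z^d\}$$
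contains the constants and has dimension $m_n\le(\delta n+1)^d$.

Let $K\subset\mathbb C^d$ be compact and nonpluripolar, and let $\tau$ be a Bernstein–Markov probability measure on $K$. Thus there are constants $M_n\ge1$ with $\log M_n=o(n)$ such that
$$\|p\|_K\le M_n\|p\|_{L^2(\tau)}\qquad(p\in\operatorname{Poly}(nC)).$$
Define
$$\Phi_n(z)=\sup\{|p(z)|:p\in\operatorname{Poly}(nC),\ \|p\|_K\le1\},$$
$$v_n=\frac1n\log\Phi_n,\qquad V=V_{C,K}=\limsup_{n\to\infty}v_n.$$
Each $\Phi_n$ is lower semicontinuous and at least $1$.

For each $n$, let $p_1,\dots,p_{m_n}$ be an $L^2(\tau)$-orthonormal basis of $\operatorname{Poly}(nC)$, and put
$$H_n=\sum_{j=1}^{m_n}a_j^{(n)}p_j,\qquad h_n=\frac1n\log|H_n|.$$
The coefficients are independent copies of a complex random variable $a$. We assume that $a$ has a density bounded by $T$, and that $\mathbb P(|a|\ge R)\le T/R^2$ for large $R$.

As usual, $u^*(z)=\limsup_{\zeta\to z}u(\zeta)$ and $dd^c=\frac i\pi\partial\bar\partial$.

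**Theorem 1.**

**(a)** *If $V$ is continuous, then almost surely*
$$\Big(\limsup_{n\to\infty}h_n\Big)^*=V\quad\text{at every point of }\mathbb C^d.$$

**(b)** *If $v_n\to V$ pointwise, then almost surely $h_n\to V$ in $L^1_{\rm loc}(\mathbb C^d)$ and $dd^ch_n\to dd^cV$ as currents. Moreover, $\mathbb E(dd^ch_n)\to dd^cV$.*

I take the main theorem of [LW] to be the random-polynomial theorem announced in its introduction. This is Theorem 4.2 there, with its companions, Theorems 4.3 and 4.4. Those three statements assume **both** that $V$ is continuous and that $v_n\to V$, so Theorem 1 contains them at full strength. Whether $v_n$ always converges is posed as an open question in [LW].

### Previous results and proofs

The Gaussian theory is due to Shiffman–Zelditch [SZ] and Bloom–Shiffman [BS]. For the coefficients above, Bloom–Levenberg [BL] treated $C=\Sigma$, Bayraktar [B] treated convex bodies, and [LW] treated non-convex bodies. For the standard polynomial spaces, [BD] and [BDL] allow much more general coefficients, using deeper anti-concentration inequalities.

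I know two short routes to results of this type.

1. **The route of [BL] and [LW].** It combines Bergman function asymptotics with tail and small-ball estimates for linear forms, Borel–Cantelli, and a countable dense set. Convergence in $L^1_{\rm loc}$ needs a second argument, using a subsequence criterion for plurisubharmonic functions. Convergence of expectations needs a third, using a uniform mass bound for zero currents.

2. **The logarithmic-moment route**, going back to [SZ] and streamlined by Bayraktar–Coman–Marinescu [BCM]. This is the simplest earlier proof I know. It splits off the Bergman function and bounds $\mathbb E\big|\log|\sum a_ju_j|\big|^\nu$, for some $\nu>1$ and all unit vectors $u$, by integrating tail and small-ball estimates. Hölder's inequality and summation over $n$ then give conclusions of type (b). Part (a) needs an additional upper bound valid at all points simultaneously.

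### What is new

The idea here is to **sum over $n$ first and take logarithms afterwards**. Any subexponential bound on first moments is then enough, and such bounds are immediate. The outcome is a single error bound, inequality (2) below, from which every conclusion is read off.

There is no Bergman function, logarithmic-moment lemma, tail estimate for sums, subsequence criterion or mass bound. Plurisubharmonicity is not used.

Two ingredients are borrowed. Isolating the coefficient of the largest basis element is the device behind the small-ball estimate of [BL]. Proving that a series converges by summing expectations is standard and appears in [SZ] and [BCM]. I could not search the literature, so attributions and comparisons other than to [LW] are from memory.

Beyond basic integration theory, the proof cites one textbook fact, and only for dominated convergence in (b).

> **Bernstein–Walsh inequality** (Siciak; see [K, Chapter 5]). If $K$ is compact and nonpluripolar and $B$ is a ball, there is $L_B\ge1$ such that $\|p\|_B\le L_B^{\deg p}\|p\|_K$ for all polynomials $p$.

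It gives $0\le v_n\le\delta\log L_B$ on $B$.

## 2. Proof of Theorem 1

**Two first moments.** The tail assumption gives $\mathbb E|a|<\infty$. The density bound gives, for every $w\in\mathbb C$,
$$\mathbb E\frac1{|a-w|}\le1+T\int_{|\zeta|<1}\frac{dm_2(\zeta)}{|\zeta|}=1+2\pi T,$$
where $m_2$ is planar Lebesgue measure. With $c=\max(\mathbb E|a|,\,1+2\pi T)$, we claim that
$$\mathbb E\|H_n\|_K\le c\,m_nM_n,\qquad \mathbb E\frac{\Phi_n(z)}{|H_n(z)|}\le c\,m_n\quad(z\in\mathbb C^d).\tag{1}$$

The first bound is the triangle inequality, since $\|p_j\|_K\le M_n$.

For the second, fix $z$ and choose $j$ maximizing $|p_j(z)|$. A polynomial in $\operatorname{Poly}(nC)$ with $\|p\|_K\le1$ has coefficients of modulus at most $1$ in the orthonormal basis. Hence $1\le\Phi_n(z)\le m_n|p_j(z)|$. Now $H_n(z)=p_j(z)(a_j^{(n)}-w)$, where $w$ depends only on the other coefficients. Integrating first in $a_j^{(n)}$ proves (1).

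**Summation.** Put $R_n=n^2m_nM_n$, so that $\log R_n=o(n)$. Define, with values in $[0,\infty]$,
$$U=\sum_{n\ge1}\frac{\|H_n\|_K}{R_n},\qquad W(z)=\sum_{n\ge1}\frac{\Phi_n(z)}{R_n|H_n(z)|}.$$
By (1), $\mathbb EU\le2c$ and $\mathbb EW(z)\le2c$ for every $z$. Tonelli's theorem, applied on the balls $\{|z|<k\}$, $k\in\mathbb N$, shows that the event
$$\Omega=\{U<\infty\ \text{ and }\ W\in L^1_{\rm loc}(\mathbb C^d)\}$$
has probability one.

Each term of a nonnegative series is at most its sum. Together with the definition of $\Phi_n$, this gives
$$\frac{|H_n|}{\Phi_n}\le\|H_n\|_K\le R_nU,\qquad\frac{\Phi_n}{|H_n|}\le R_nW.$$
Take logarithms and use $\log x\le x$. For all $n$ and all $z$,
$$\boxed{\;-\frac{\log R_n+W(z)}n\ \le\ h_n(z)-v_n(z)\ \le\ \frac{\log R_n+U}n.\;}\tag{2}$$

**Part (a).** On $\Omega$, inequality (2) gives $\limsup h_n\le V$ everywhere, with equality wherever $W<\infty$. Equality therefore holds almost everywhere, and so on a dense set. Since $V$ is continuous, $(\limsup h_n)^*=V$ everywhere.

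**Part (b).** For every ball $B$, inequality (2) gives
$$\int_B|h_n-V|\le\int_B|v_n-V|+\frac1n\int_B(\log R_n+U+W).$$
The first term on the right is deterministic and tends to $0$ by dominated convergence. The second tends to $0$ on $\Omega$, and its expectation is at most $\operatorname{vol}(B)(\log R_n+4c)/n$. Thus $\int_B|h_n-V|\to0$ both on $\Omega$ and in expectation.

Finally, for a test form $\psi$ supported in $B$,
$$|\langle dd^ch_n-dd^cV,\psi\rangle|=\Big|\int(h_n-V)\,dd^c\psi\Big|\le c_\psi\int_B|h_n-V|.$$
This gives both statements about currents. ∎

## 3. Two complements

Neither is needed for the theorem of [LW].

**Removing continuity.** With neither extra hypothesis on $V$, almost surely
$$(\limsup h_n)^*=V^*\quad\text{on }\mathbb C^d.$$
So the convex theorem quoted as [LW, Theorem 1.2] holds unchanged for non-convex $C$ and nonpluripolar $K$.

We use a standard fact [H, §3.4]: if $V$ is the upper limit of a locally uniformly bounded sequence of subharmonic functions, then $V^*$ is subharmonic and equals $V$ almost everywhere. It applies because $\Phi_n$ is a maximum over a compact family of polynomials, which makes $v_n$ continuous and subharmonic.

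On $\Omega$, inequality (2) shows that $h=\limsup h_n$ satisfies $h\le V$ everywhere and $h=V^*$ almost everywhere. The first relation gives $h^*\le V^*$. The second, with the sub-mean inequality, gives $V^*(z)\le\operatorname{ess\,sup}_{B(z,r)}h$. Letting $r\to0$ yields $V^*\le h^*$.

**More general coefficients.** It suffices that the coefficients of each $H_n$ be independent and satisfy, for fixed $s\in(0,1]$ and $c<\infty$,
$$\mathbb E|a_j^{(n)}|^s\le c,\qquad\sup_{w\in\mathbb C}\mathbb E|a_j^{(n)}-w|^{-s}\le c.$$
Replace $\|H_n\|_K$ and $\Phi_n/|H_n|$ by their $s$-th powers in (1) and in the definitions of $U$ and $W$. The bounds (1) persist by subadditivity of $x^s$, and (2) holds with denominators $sn$. This covers, for example, real Gaussian and Cauchy coefficients.

## 4. The approximation theorems of [LW]

The two remaining new theorems of [LW], Theorems 3.7 and 3.10, carry the labels `main-thm` and `main-thm2` in its source file, so I treat them too. Their proofs there pass through Bernstein–Markov measures and best $L^2$ approximants. One can instead restrict directly to one variable. **The first inequality of Theorem 3.7 is false as printed**, and we prove the corrected statement.

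Fix $0<p<1$ and let $C_p=\{x,y\ge0:x^p+y^p\le1\}$. Let $\Delta\subset C_p$ be the triangle with vertices $(0,0),(\beta,0),(0,\alpha)$ whose hypotenuse is tangent to $x^p+y^p=1$. Tangency at $(x_0,y_0)$ means $\beta=x_0^{1-p}$ and $\alpha=y_0^{1-p}$. Thus the isosceles case is $\alpha=\beta=2^{1-1/p}$, and when one leg tends to $0$ the other tends to $1$. (For $p=1$ the only tangent triangle is $C_1$ itself.)

For $D\in\{C_p,\Delta\}$, of area $|D|$, and a continuous function $F$ on $K\subset\mathbb C^2$, put
$$d_n^D=\inf_{P\in\operatorname{Poly}(nD)}\|F-P\|_K,$$
$$r(D)=\limsup_n\,(d_n^D)^{1/n},\qquad \hat r(D)=\limsup_n\Big(d^D_{\lfloor n/\sqrt{|D|}\rfloor}\Big)^{1/n}.$$
Any nonincreasing sequence $x_n\ge0$ satisfies $\limsup x_{\lfloor tn\rfloor}^{1/n}=(\limsup x_n^{1/n})^t$ for $t>0$, because the indices $\lfloor tn\rfloor$ have bounded gaps. In particular, $\hat r(D)=r(D)^{1/\sqrt{|D|}}$.

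For a function $f$ on a planar compact set, let $e_k(f)$ be its uniform distance from the polynomials of degree at most $k$, and let $\rho_f=\limsup e_k(f)^{1/k}$.

**Theorem 2.**

**(i)** *Let $K=E_1\times E_2$ and $F=f(z)+g(w)$, with $0<\rho_f,\rho_g<1$. Then $\hat r(C_p)<\hat r(\Delta)$ when $\alpha$ or $\beta$ is near $0$, and also when $\alpha$ is near $\beta$.*

**(ii)** *Let $K$ be the closed unit bidisc and $F=f(zw)$, where $f=\sum f_k\zeta^k$ has radius of convergence $R\in(1,\infty)$. Then $r(C_p)=\min_\Delta r(\Delta)$, with the minimum attained at $\alpha=\beta$. Moreover, $\hat r(\Delta)<\hat r(C_p)$ when $\alpha$ is near $\beta$, and $\hat r(C_p)<\hat r(\Delta)$ when $\alpha$ or $\beta$ is near $0$.*

*Proof.* (i) Let $s,t$ be the intercepts of $D$ on the two axes, so that $D\subset[0,s]\times[0,t]$. Then
$$\max\{e_{\lfloor sn\rfloor}(f),\,e_{\lfloor tn\rfloor}(g)\}\le d_n^D\le e_{\lfloor sn\rfloor}(f)+e_{\lfloor tn\rfloor}(g).$$
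The left inequality follows by freezing one variable, and the right by adding one-variable approximants. Hence $r(D)=\max(\rho_f^s,\rho_g^t)$. With $\rho=\max(\rho_f,\rho_g)$, we get
$$\hat r(C_p)=\rho^{1/\sqrt{|C_p|}},\qquad \hat r(\Delta)=\max\Big(\rho_f^{\sqrt{2\beta/\alpha}},\ \rho_g^{\sqrt{2\alpha/\beta}}\Big).\tag{3}$$
As either leg tends to $0$, $\hat r(\Delta)\to1>\hat r(C_p)$. At $\alpha=\beta$ we have $\hat r(\Delta)=\rho^{\sqrt2}>\hat r(C_p)$, since $|C_p|<1/2$. This persists nearby by continuity.

(ii) Let $\gamma(D)=\max\{t:(t,t)\in D\}$. For $P\in\operatorname{Poly}(nD)$, the average
$$Q(\zeta)=\frac1{2\pi}\int_0^{2\pi}P(\zeta e^{i\theta},e^{-i\theta})\,d\theta$$
is a polynomial of degree at most $\gamma(D)n$, and $|f-Q|\le\|F-P\|_K$ on the closed unit disc. Conversely, $Q(zw)\in\operatorname{Poly}(nD)$ for every $Q$ of degree at most $\gamma(D)n$. Therefore $d_n^D=e_{\lfloor\gamma(D)n\rfloor}(f)$.

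Since $|f_{k+1}|\le e_k(f)\le\sum_{j>k}|f_j|$, it follows that $r(D)=R^{-\gamma(D)}$. The inclusion $\Delta\subset C_p$ gives
$$\gamma(\Delta)=\frac{\alpha\beta}{\alpha+\beta}\le2^{-1/p}=\gamma(C_p),$$
with equality at $\alpha=\beta$. This proves the first assertion. Since $|\Delta|<|C_p|$, it also gives $\hat r(\Delta)<\hat r(C_p)$ at $\alpha=\beta$, and hence nearby. Finally, $\hat r(\Delta)=R^{-\sqrt{2\alpha\beta}/(\alpha+\beta)}\to1$ as either leg tends to $0$. ∎

**The correction.** Part (ii) is [LW, Theorem 3.10]. In case (i), [LW, Theorem 3.7] asserts $\hat r(\Delta)\le\hat r(C_p)$ near $\alpha=\beta$. For a counterexample, take $p=\alpha=\beta=\frac12$, let $K$ be the closed unit bidisc, and let
$$F(z,w)=\frac1{2-z}+\frac1{2-w}.$$
Here $\rho_f=\rho_g=\frac12$ and $|C_{1/2}|=\frac16$, so (3) gives
$$\hat r(\Delta)=2^{-\sqrt2}>2^{-\sqrt6}=\hat r(C_{1/2}).$$
The faulty step in [LW] is the inequality $\Gamma(1+2/p)\le2\Gamma(1+1/p)^2$, which reads $24\le8$ at $p=\frac12$.

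**Degenerate cases.** The rate formulas remain valid when a one-variable rate vanishes. If $\rho_f=\rho_g=0$, or if $R=\infty$, all rates are $0$ and the non-strict inequalities of [LW] are trivial. If $\rho_f=0<\rho_g$, formula (3) shows that the thin-triangle inequality holds as $\alpha\to0$ but fails as $\beta\to0$, and symmetrically with $f$ and $g$ exchanged. So the positivity assumption in (i) cannot simply be dropped.

## References

- **[B]** T. Bayraktar, *Zero distribution of random sparse polynomials*, Michigan Math. J. 66 (2017).
- **[BCM]** T. Bayraktar, D. Coman, G. Marinescu, *Universality results for zeros of random holomorphic sections*, Trans. Amer. Math. Soc. 373 (2020).
- **[BD]** T. Bloom, D. Dauvergne, *Asymptotic zero distribution of random orthogonal polynomials*, Ann. Probab. 47 (2019).
- **[BDL]** T. Bloom, D. Dauvergne, N. Levenberg, *Random polynomials in several complex variables*, J. Anal. Math.
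- **[BL]** T. Bloom, N. Levenberg, *Random polynomials and pluripotential-theoretic extremal functions*, Potential Anal. 42 (2015).
- **[BS]** T. Bloom, B. Shiffman, *Zeros of random polynomials on $\mathbb C^m$*, Math. Res. Lett. 14 (2007).
- **[H]** L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
- **[K]** M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.
- **[LW]** N. Levenberg, F. Wielonsky, *Polynomials associated to non-convex bodies*, arXiv, April 2021.
- **[SZ]** B. Shiffman, S. Zelditch, *Distribution of zeros of random and quantum chaotic sections of positive line bundles*, Comm. Math. Phys. 200 (1999).
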